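# Chromatic thresholds in random graphs: a classification for every forbidden graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the chromatic threshold $\delta_\chi(H,n^{-\alpha})$ for every graph $H$ and all but at most three exponents $\alpha\in(0,1)$. We prove two conjectures of Allen, Böttcher, Griffiths, Kohayakawa and Morris: the thundercloud-forest conjecture, and their conjecture on long odd cycles. We also show that, contrary to their expectation, no 4-chromatic graph is exceptional. The upper bounds adapt the profile-and-lifting method of Ebsen and Schacht.

## 1. Introduction

The *chromatic threshold* $\delta_\chi(H,p)$ is the infimum of those $\delta>0$ for which there is a constant $K$ such that, with high probability (whp), every $H$-free spanning subgraph of $G(n,p)$ with minimum degree at least $\delta pn$ is $K$-colourable. The case $p=1$ goes back to Erdős and Simonovits [8]. It was solved by Allen, Böttcher, Griffiths, Kohayakawa and Morris [1], who introduced the random version and studied it in [2, 3].

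Let $m_2(H)$ be the maximum of $(e(H')-1)/(v(H')-2)$ over subgraphs $H'$ with at least three vertices. Following [2], a *cloud* of a 3-chromatic graph $H$ is an independent set $I$ such that

- $H-I$ is a forest,
- $J=N_H(I)$ is independent, and
- each vertex of $J$ has at most one neighbour outside $I$.

It is a *thundercloud* if every odd cycle of $H$ has at least two vertices in $I$.

### Previous results

For constant $p$ we have $\delta_\chi(H,p)=\delta_\chi(H,1)$ [2]. For $\log n/n\ll p\ll n^{-1/m_2(H)}$ the threshold is $1$ [3]. For $p\gg n^{-1/m_2(H)}$, the random Turán theorem [6, 15] gives
$$\delta_\chi(H,p)\le \frac{\chi(H)-2}{\chi(H)-1}.\tag{1}$$
The main problem therefore concerns $\chi(H)\ge3$ and
$$n^{-1/m_2(H)}\ll p\ll1.\tag{2}$$
In this range the following was known.

1. Equality holds in (1) if $\chi(H)\ge5$, or if $\chi(H)=4$ and $p\gg n^{-1/2}$. The authors of [3] suspected that it fails for some 4-chromatic graph at smaller $p$.
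2. If $\chi(H)=3$ and $p=n^{-o(1)}$, the threshold is $1/2$ if $H$ has no cloud, and $1/3$ if it has a cloud but no thundercloud. These lower bounds hold for all $p\gg n^{-1/2}$. If $H$ has a thundercloud and $p=n^{-o(1)}$, the threshold is at most $1/3$, and was conjectured to be $0$ [2, Conjecture 1.6].
3. The cases $K_3$ and $C_5$ were solved away from their transitions [3].
4. For $C_{2k+1}$ with $k\ge3$, the threshold is $0$ for $p\gg n^{-1/2}$ and $1/2$ for $p\ll n^{-(2k-3)/(2k-2)}$. It was conjectured to be $0$ for $p\gg n^{-(k-2)/(k-1)}$, and no value was predicted in the remaining range [3].

To my knowledge these results have not been improved. Related work [4, 16] treats a variant in which some edges may be deleted before colouring.

### New results

Let $I$ be a cloud and $S\subseteq I\cup J$. Write $e(S)=e(H[S])$, let $g(S)$ be the number of components of $H-I$ meeting $S$, and put $r(S)=|S\cap J|-g(S)$. Define
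$$m(I)=\max_{S\subseteq I\cup J,\ |S|\ge3}\frac{e(S)+r(S)-1}{|S|-2}.$$
Let $\alpha_c$ be the maximum of $1/m(I)$ over all clouds, and $\alpha_t$ the maximum over all thunderclouds. We use the conventions $\max\emptyset=-\infty$ and $n^{\infty}=\infty$. By Lemma 4 below, $\alpha_t\le\alpha_c\le1/m_2(H)$.

**Theorem 1.** *Let $\chi(H)=3$, let $p$ satisfy (2), and fix $\varepsilon>0$. Then*
$$\delta_\chi(H,p)=\begin{cases}0&\text{if } p\ge n^{-\alpha_t+\varepsilon},\\ 1/3&\text{if } n^{-\alpha_c+\varepsilon}\le p\le n^{-\alpha_t-\varepsilon},\\ 1/2&\text{if } p\le n^{-\alpha_c-\varepsilon}.\end{cases}$$

If $H$ has a thundercloud then $\alpha_t>0$, so this proves [2, Conjecture 1.6].

**Theorem 2.** *If $\chi(H)\ge4$ and $p$ satisfies (2), then equality holds in (1).*

**Theorem 3.** *Let $k\ge3$, let $p$ satisfy (2) for $H=C_{2k+1}$, and fix $\varepsilon>0$. Then*
$$\delta_\chi(C_{2k+1},p)=\begin{cases}0&\text{if } p\ge n^{-(2k-3)/(2k-2)+\varepsilon},\\ 1/2&\text{if } p\le n^{-(2k-3)/(2k-2)+o(1)}.\end{cases}$$

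Since $\frac{k-2}{k-1}<\frac{2k-3}{2k-2}$, this proves the conjecture on odd cycles and also settles the range beyond it.

For general $H$ we do not determine the threshold in the windows $p=n^{-\alpha_t+o(1)}$, $p=n^{-\alpha_c+o(1)}$ and $p=\Theta(n^{-1/m_2(H)})$.

### Method

In their work on homomorphism thresholds, Ebsen and Schacht [7] classify vertices by rounded density profiles (see also Łuczak [11]). They refine this classification a bounded number of times, and then lift configurations from the resulting model back to the graph.

We follow the same scheme. Neighbourhoods in a sparse graph are too small to compare directly, so we build a dense model from hypergraph containers and prove a lifting statement for it (Section 3). We then refine rounded profiles in that model (Sections 4 and 5). Section 6 gives matching constructions.

## 2. Preliminaries

Throughout, $\Gamma=G(n,p)$ has vertex set $V$, and $d=pn$ and $h=v(H)$. Constants do not depend on $n$.

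**Lemma 4.** *Every cloud satisfies $m(I)\ge m_2(H)>1$.*

*Proof.* Since $H$ has a cycle, $m_2(H)>1$. Hence a subgraph $H'$ attaining $m_2(H)$ has minimum degree at least two. Put $S=V(H')\cap(I\cup J)$ and $t=v(H')-|S|$. A cycle of $H'$ meets $I$, so $|S|\ge3$.

The forest $H'-I$ has $|S\cap J|+t$ vertices and at least $g(S)$ components. Thus $e(H')\le e(S)+r(S)+t$, and
$$m_2(H)\le\frac{e(S)+r(S)-1+t}{|S|-2+t}\le\max\{m(I),1\}.\qquad\square$$

For $U\subseteq V$, call a pair $(u,y)$ with $u\in U$ and $y\in N_\Gamma(u)$ *private* if $y\notin U$ and $u$ is the only $\Gamma$-neighbour of $y$ in $U$.

**Lemma 5.** *Fix $\beta,\kappa\in(0,1)$ and $a>0$. Suppose $p=o(1)$ and $d\ge n^\beta$, and put $q=\lceil n^{-\kappa}/p\rceil$. Whp:*

1. *all degrees are $(1+o(1))d$;*
2. *every set of at most $aq$ vertices spans a graph of bounded chromatic number;*
3. *for every $U$ with $|U|\le aq$, only $o(d|U|)$ pairs $(u,y)$ are not private;*
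4. *for every $V_0$ with $|V_0|\le n^{1-2\kappa}$, fewer than $q$ vertices have at least $ad$ neighbours in $V_0$.*

*Proof.* Part 1 is Chernoff's inequality.

Let $K=\lceil2/\kappa\rceil$. The probability that some set of $s\le n^{-\kappa}/p$ vertices spans at least $Ks$ edges is at most $\sum_s n^s(sp)^{Ks}\le\sum_{s\ge1}n^{-s}=o(1)$. So whp all such sets are $2K$-colourable. This gives part 2.

The number of private pairs for $U$ is binomial with parameters $n-|U|$ and $|U|p(1-p)^{|U|-1}$. Its mean is $(1-o(1))d|U|$, because $qp=o(1)$. It falls below its mean by $d^{2/3}|U|$ with probability at most $\exp(-d^{1/3}|U|/2)$. A union bound and part 1 give part 3.

If part 4 failed for a set $U$ of $q$ vertices, then part 3 (with $a=1$) would give $|V_0|\ge(a-o(1))dq=\Omega(n^{1-\kappa})$, a contradiction. $\square$

We use two published tools. The first is the container theorem [5, 14], in a form that follows directly from [14, Corollary 3.6]. Here $\Delta_t$ is the maximum number of hyperedges containing $t$ given vertices.

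**Container theorem.** *For each $s\ge2$ there is $c>0$ with the following property. Let $\mathcal H$ be an $s$-uniform hypergraph with $v$ vertices and at least one edge, and let $0<\tau,\theta<c$. Suppose that $\Delta_t\le c\theta\tau^{t-1}e(\mathcal H)/v$ for $2\le t\le s$. Then there is a family of at most*
$$\exp\big(c^{-1}\tau v\log(1/\tau)\log(1/\theta)\big)$$
*vertex sets, each spanning at most $\theta e(\mathcal H)$ hyperedges, such that every independent set lies in one of them.*

In the second tool, $e(A,B)$ counts ordered adjacent pairs.

**Weak regularity lemma** [9]. *For each $\eta>0$ there is $M$ such that every $n$-vertex graph has a vertex partition $\mathcal Q$ into at most $M$ parts satisfying, for all vertex sets $A,B$,*
$$\Big|e(A,B)-\sum_{Q,Q'\in\mathcal Q}e(Q,Q')\frac{|A\cap Q||B\cap Q'|}{|Q||Q'|}\Big|\le\eta n^2.$$

## 3. A dense model

In Sections 3–5 we fix a cloud $I$ of $H$ and assume that $p=o(1)$ and
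$$np^{m(I)}\ge n^\beta\tag{3}$$
for some fixed $\beta\in(0,1)$. In particular $d\ge n^\beta$.

We make two reductions. First, delete all components of $H$ that are trees, since these can be embedded greedily in a graph of large minimum degree. Second, attach a new leaf to each $j\in J$ that has no neighbour outside $I$. This only enlarges $H$. Neither step increases $m(I)$ or destroys the thundercloud property.

Now the $i$th component of $H-I$, for $1\le i\le\ell$, consists of a nonempty tree $T_i$ disjoint from $J$ and a nonempty set $J_i\subseteq J$ of leaves. Each $j\in J_i$ has a unique neighbour $j^*\in T_i$. The bipartite graph $B=H[I\cup J]$ has at least two edges and no isolated vertices.

Let $G$ and $C$ be graphs on $V$, where $G$ has no isolated vertices. For $u\in V$, $A\subseteq I$ and $w\in V^I$, put
$$F_u^A(w)=\frac{|\{y\in N_G(u): yw_a\in E(C)\text{ for all }a\in A\}|}{\deg_G(u)}.$$
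This depends only on the coordinates in $A$, and it decreases as $A$ grows. For an embedding $\phi$ of $T_i$ in $G$, put
$$R_\phi(w)=\prod_{j\in J_i}F_{\phi(j^*)}^{N_B(j)}(w).$$

A *$q$-system* consists of families $\mathcal T_1,\dots,\mathcal T_\ell$, where $\mathcal T_i$ contains $q$ embeddings of $T_i$ in $G$, and all $\ell q$ images are vertex-disjoint. With all averages uniform, define
$$R_i=\mathbb E_{\phi\in\mathcal T_i}R_\phi,\qquad \Lambda=\mathbb E_w\,R_1(w)\cdots R_\ell(w).$$
Thus $\Lambda$ is the probability that random trees from the system, random $G$-neighbours for $J$, and random vertices for $I$ send every edge of $B$ into $C$.

**Proposition 6 (lifting).** *Fix $\delta>\gamma>0$. There is $\kappa>0$ such that, with $q=\lceil n^{-\kappa}/p\rceil$, the following holds whp. For every $H$-free spanning $G\subseteq\Gamma$ of minimum degree at least $\delta d$, there are a graph $C$ on $V$ and a set $V_0$ of size at most $n^{1-2\kappa}$ such that:*

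*(a) for each $y\notin V_0$, the set $N_C(y)$ has size at least $(\delta-\gamma)n$ and spans $o(n^2)$ edges of $C$;*

*(b) $\Lambda=o(1)$, uniformly over all $q$-systems.*

*Proof.* Put $\sigma=\beta/(3e(H))$, $\kappa=\sigma/(10h^3)$ and $\tau=pn^{-\sigma}$. All hypergraphs below have vertex set $\binom V2$, so their containers are graphs on $V$.

**Step 1: containers for $H$.** Consider the hypergraph of copies of $H$, which has $\Theta(n^h)$ edges. By Lemma 4 and (3), a subgraph of $H$ with $v'$ vertices and $t\ge2$ edges satisfies $n^{v'-2}p^{t-1}\ge n^\beta$. Hence $\Delta_t=O(n^{h-2-\beta}p^{t-1})$, and the container theorem applies with $\theta=n^{-\sigma}$.

In each container, $H$ has homomorphism density $O(n^{-\sigma})$. We have $H\subseteq K_{h,h,h}$. By three applications of Jensen's inequality, the homomorphism density of $K_{h,h,h}$ is at least the $h^3$-th power of that of $K_3$. So each container has $O(n^{3-10\kappa})$ triangles.

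**Step 2: containers for frames.** A *frame* is a $q$-system in the complete graph on $V$, with vertex set $U$ say, together with disjoint sets $Y_u\subseteq V\setminus U$ for $u\in U$, each of size at most $2d$. There are $\exp(O(n\log n))$ frames.

Given a frame, call an injection $\psi:I\cup J\to V\setminus U$ *admissible* if for each $i$ there is $\phi\in\mathcal T_i$ with $\psi(j)\in Y_{\phi(j^*)}$ for all $j\in J_i$. Any one of the values $\psi(j)$, $j\in J_i$, determines $\phi$.

Let $\mathcal H$ have as hyperedges the sets $\psi(E(B))$ with $\psi$ admissible. Each hyperedge arises from $O(1)$ maps. With $N=q^\ell d^{|J|}n^{|I|}$, we have $e(\mathcal H)=O(N)$.

Since $qd\ge n^{1-\kappa}$, the number of admissible maps with prescribed values on $S\subseteq I\cup J$ is
$$O\big(q^{\ell-g(S)}d^{|J\setminus S|}n^{|I\setminus S|}\big)=O\big(Nn^{\kappa g(S)-|S|}p^{-r(S)}\big).$$
For $|S|\ge3$, (3) gives $n^{-|S|}p^{-r(S)}\le n^{-2-\beta}p^{e(S)-1}$. Prescribing $t$ pairs of a hyperedge prescribes $\psi$, up to $O(1)$ choices, on a set $S$ with $e(S)\ge t$. Therefore
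$$\Delta_1=O(Nn^{\kappa-2}),\qquad \Delta_t=O(Nn^{\kappa\ell-2-\beta}p^{t-1})\quad(t\ge2).\tag{4}$$

We have $\kappa\ell+\sigma e(H)<\beta$. So for every frame with $e(\mathcal H)\ge N/\log n$, the container theorem applies with $\theta=(\log n)^{-2}$. Each resulting container spans $O(N/\log^2n)$ hyperedges.

**Step 3: refinement.** Steps 1 and 2 produce at most $\exp(pn^{2-\sigma}\log^3n)$ containers in total. Let $\mathcal C$ be the family of intersections of at most $n^{2\kappa}$ of them. It does not depend on $\Gamma$, and
$$\log|\mathcal C|\le pn^{2-4\kappa}.\tag{5}$$

A *$G$-frame* is a frame whose trees lie in $G$ and which has $Y_u\subseteq N_G(u)$ for all $u$. As $G$ is $H$-free, $E(G)$ is independent in the hypergraph of every $G$-frame.

Start with a container $C\supseteq G$ from Step 1. While some $G$-frame has at least $N/\log n$ hyperedges inside $C$, intersect $C$ with a container for that frame which contains $G$. This destroys at least $N/(2\log n)$ hyperedges, so by (4) it removes $\Omega(n^{2-\kappa}/\log n)$ edges of $C$. The process therefore stops after $O(n^\kappa\log n)$ steps. We obtain $G\subseteq C\in\mathcal C$ such that
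$$e(\mathcal H[C])<N/\log n\quad\text{for every $G$-frame.}\tag{6}$$

**Step 4: proof of (a).** For $C\in\mathcal C$, let $L$ be its set of vertices of degree less than $(\delta-\gamma)n$. The sum $\sum_{y\in L}\deg_{C\cap\Gamma}(y)$ is a sum of independent variables in $[0,2]$, with mean at most $(\delta-\gamma)d|L|$. If $|L|\ge n^{1-3\kappa}$, it reaches $\delta d|L|$ with probability $\exp(-\Omega(pn^{2-3\kappa}))$. By (5), whp this happens for no $C\in\mathcal C$.

Our $C$ contains $G$, so it has $|L|<n^{1-3\kappa}$. By Step 1, only $O(n^{1-9\kappa})$ vertices lie in more than $n^{2-\kappa}$ triangles of $C$. Let $V_0$ consist of these vertices and $L$.

**Step 5: proof of (b).** Extend a given $q$-system to a $G$-frame by letting $Y_u$ be the set of $y\in N_G(u)$ with $(u,y)$ private. In the experiment defining $\Lambda$, let $\phi_i$ be the tree chosen from $\mathcal T_i$. By Lemma 5, the vertex chosen for $j\in J_i$ lies outside $Y_{\phi_i(j^*)}$ with probability at most
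$$\frac1{q\delta d}\sum_{u\in U}|N_G(u)\setminus Y_u|=o(1).$$
Repeated vertices, and vertices for $I$ falling in $U$, also have probability $o(1)$. Outside these events the outcome is an admissible map, and each such map has probability at most $\delta^{-|J|}/N$. By (6), $\Lambda\le o(1)+O(1/\log n)$. $\square$

## 4. Profiles and trees

The first lemma is our form of the iterated refinement in [7]. It yields one vector $f$ that works for all test vectors, including ones chosen after $f$.

**Lemma 7.** *For all $M,K$ and $\eta>0$ there is $K'$ with the following property. Let $\chi(G)\ge K'$, and assign to each vertex $u$ a vector $x_u$ in the unit ball of a Euclidean space. Then there is $f$ in the convex hull of the $x_u$ such that, for any $z_1,\dots,z_M$ in the unit ball, the set*
$$\{u:|\langle x_u-f,z_t\rangle|\le\eta\text{ for all }t\}$$
*spans a graph of chromatic number at least $K$.*

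*Proof.* For a nonempty vertex set $Z$, let $f_Z$ be the point of least norm in the convex hull of $\{x_u:u\in Z\}$. Start with $Z=V(G)$.

Suppose that $f_Z$ fails for some $z_1,\dots,z_M$. Remove the displayed set from $Z$, and partition the rest by the rounded profile
$$\big(\lfloor2\langle x_u,z_t\rangle/\eta\rfloor\big)_{t\le M}.$$
Some class $Z'$ satisfies $\chi(G[Z'])\ge(\chi(G[Z])-K)/(4/\eta+2)^M$.

Pick $u\in Z'$ and $t$ with $|\langle x_u-f_Z,z_t\rangle|>\eta$. All vertices of $Z'$ have the same profile, so $|\langle f_{Z'}-x_u,z_t\rangle|\le\eta/2$. Thus $\|f_{Z'}-f_Z\|\ge\eta/2$. Minimality of $f_Z$ gives $\langle f_Z,f_{Z'}-f_Z\rangle\ge0$, and hence
$$\|f_{Z'}\|^2\ge\|f_Z\|^2+\eta^2/4.$$
Replace $Z$ by $Z'$ and repeat. If $K'$ is large, the sets stay nonempty for more than $4/\eta^2$ steps. Norms are at most one, so some $f_Z$ succeeds. $\square$

For $b\in(0,1)$ write $b'=\frac12(b/4)^h$.

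**Lemma 8.** *Let $T$ be a tree with at most $h$ vertices and colour classes $T^0,T^1$. Let $X$ be a graph whose chromatic number is large in terms of $b$ and $h$. Suppose that events $\Omega_u^0,\Omega_u^1$ in a finite probability space satisfy $\mathbb P(\Omega_u^0\cap\Omega_v^1)\ge b$ for every ordered edge $(u,v)$ of $X$. Then some embedding $\phi$ of $T$ in $X$ satisfies*
$$\mathbb P\Big(\bigcap_{x\in T^0}\Omega^0_{\phi(x)}\cap\bigcap_{x\in T^1}\Omega^1_{\phi(x)}\Big)\ge b'.$$

*Proof.* We may assume that $T$ has an edge. Pass to a subgraph $X$ of minimum degree at least $h^2/b'$. Map one edge of $T$ to a uniformly random ordered edge of $X$. Extend along $T$, always choosing a uniformly random neighbour. The resulting map $\phi$ fails to be injective with probability at most $b'$.

Fix an outcome $\omega$. The ordered edges $(u,v)$ with $\omega\in\Omega_u^0\cap\Omega_v^1$ form a bipartite graph on two copies of $V(X)$. Say that it has $2\rho e(X)$ edges. Repeatedly delete a vertex $u$ whose current degree is below $\rho\deg_X(u)/4$. At most $\rho e(X)$ edges are lost. So $\phi$ maps $T$ into what remains, respecting sides, with probability at least $(\rho/4)^h$.

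Since $\mathbb E_\omega\rho\ge b$, Jensen's inequality shows that the displayed probability has mean at least $2b'$ over $\phi$. Non-injective maps contribute at most $b'$. $\square$

## 5. Upper bounds

Let $G,C,V_0,q$ be as in Proposition 6, and assume the conclusions of Lemma 5. Suppose that $\chi(G)$ exceeds a sufficiently large constant. We will find a $q$-system with $\Lambda$ bounded below by a positive constant, contradicting Proposition 6(b).

Let $Z$ be the set of vertices with at least half of their $G$-neighbours outside $V_0$. Parts 2 and 4 of Lemma 5 give $\chi(G[Z])\ge\chi(G)-O(1)$. By part 2, deleting $O(q)$ vertices lowers the chromatic number by $O(1)$. So in a subgraph of large enough chromatic number, we may apply Lemma 8 greedily to obtain $O(q)$ vertex-disjoint trees.

### 5.1 A thundercloud gives threshold zero

Let $I$ be a thundercloud, let $\delta>0$ be arbitrary, and take $\gamma=\delta/2$.

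No vertex of $I$ has neighbours $j_1,j_2\in J_i$ with $j_1^*,j_2^*$ in opposite colour classes of $T_i$, since that would give an odd cycle meeting $I$ only once. Hence there is a partition $I=A_i^0\cup A_i^1$ such that, for $j\in J_i$ and $s\in\{0,1\}$,
$$j^*\in T_i^s\ \Longrightarrow\ N_B(j)\subseteq A_i^s.\tag{7}$$

For $u\in Z$ we have
$$\mathbb E_wF_u^I=\mathbb E_{y\in N_G(u)}(\deg_C(y)/n)^{|I|}\ge a:=\tfrac12(\delta/2)^{|I|}.$$
Define constants
$$c_0=a^{2\ell},\qquad b_i=c_{i-1}/4,\qquad c_i=b_i'\,b_i^{1+|J|},\qquad\eta=c_\ell/8.$$

Apply Lemma 7, after rescaling, to $G[Z]$ and the vectors $(F_u^A)_{A\subseteq I}\in\bigoplus_AL^2(V^A)$. Use $2\lceil\eta^{-2}\rceil$ test vectors, accuracy $\eta^3$, and a large constant $K$. We obtain a convex combination $f=(F^A)_{A\subseteq I}$. It inherits the properties $0\le F^I\le F^A\le1$ and $\mathbb EF^I\ge a$.

We construct $\mathcal T_1,\dots,\mathcal T_\ell$ in turn so that
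$$\mathbb E\big[R_1\cdots R_i\,(F^I)^{2(\ell-i)}\big]\ge c_i.\tag{8}$$
For $i=0$ this is Jensen's inequality. Suppose that it holds for $i-1$. Put $A=A_i^0$, $A'=A_i^1$ and
$$\Psi=R_1\cdots R_{i-1}(F^I)^{2(\ell-i)}.$$
Then $0\le\Psi\le1$ and $\mathbb E[\Psi F^AF^{A'}]\ge c_{i-1}$.

View $\Psi$ as a function on $V^A\times V^{A'}$, and take its singular value decomposition $\Psi=\sum_ts_t\,z_t\otimes z_t'$. Here $(z_t)$ and $(z'_t)$ are orthonormal and $\sum s_t^2\le1$. So at most $\eta^{-2}$ singular values exceed $\eta$. Use the corresponding $z_t$ and $z_t'$ as test vectors, in the summands indexed by $A$ and $A'$. Lemma 7 gives a set $Z_i\subseteq Z$ with $\chi(G[Z_i])\ge K$.

For $u,v\in Z_i$, compare
$$\mathbb E[\Psi F_u^AF_v^{A'}]=\sum_ts_t\langle F_u^A,z_t\rangle\langle F_v^{A'},z'_t\rangle$$
with the same expression for $F^A$ and $F^{A'}$. The terms with $s_t>\eta$ differ by at most $\eta^{-2}\cdot2\eta^3$ in total. By Cauchy–Schwarz, the other terms contribute at most $\eta$ in absolute value to either expression. Hence
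$$\mathbb E[\Psi F_u^AF_v^{A'}]\ge c_{i-1}-4\eta\ge2b_i.$$

All three factors lie in $[0,1]$, so with probability at least $b_i$ they are all at least $b_i$. Lemma 8 therefore applies in $G[Z_i]$ to the events
$$\Omega_u^0=\{\Psi\ge b_i,\ F_u^A\ge b_i\},\qquad\Omega_u^1=\{\Psi\ge b_i,\ F_u^{A'}\ge b_i\}.$$
By (7), each embedding $\phi$ of $T_i$ that it provides satisfies $\mathbb E[\Psi R_\phi]\ge b_i'b_i^{1+|J|}=c_i$. Choose $q$ such embeddings greedily, disjoint from each other and from all earlier trees. This gives (8).

For $i=\ell$ we obtain $\Lambda\ge c_\ell$, a contradiction. Thus $\delta_\chi(H,p)=0$.

### 5.2 A cloud gives threshold at most $1/3$

Let $\delta=1/3+2\gamma$. As in [2], we look for neighbourhoods that cover more than half of a cluster. Apply the weak regularity lemma to $C$ with $\eta=\gamma^3/32$, obtaining at most $M$ parts. Say that $y$ *fills* a part $Q$ if
$$|N_C(y)\cap Q|\ge|Q|/2+\gamma n/(4M).$$

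We claim that every $y\notin V_0$ fills some part. Suppose not, and let $S$ be the union of the parts in which $N_C(y)$ has density at least $\gamma/4$. Then $(1/3+\gamma)n\le|S|/2+\gamma n/2$, so $|S|\ge(2/3+\gamma)n$. Each vertex of $S\setminus V_0$ thus has at least $2\gamma n$ $C$-neighbours in $S$, and $e_C(S,S)\ge\gamma n^2$. Weak regularity now gives
$$e_C(N_C(y),N_C(y))\ge(\gamma/4)^2\gamma n^2-\eta n^2=\eta n^2,$$
contrary to Proposition 6(a).

So each $u\in Z$ has a part filled by at least a $1/(2M)$ fraction of its $G$-neighbours. Choose $Z'\subseteq Z$ on which this part is the same, with $\chi(G[Z'])\ge\chi(G[Z])/M$. Two vertices filling the same part have at least $\gamma n/(2M)$ common $C$-neighbours. Hence, for $u,v\in Z'$,
$$\mathbb E[F_u^IF_v^I]\ge(2M)^{-2}\big(\gamma/(2M)\big)^{|I|}=:2b.$$

Join $T_1,\dots,T_\ell$ by edges into one tree $T$. Apply Lemma 8 greedily, with $\Omega_u^0=\Omega_u^1=\{F_u^I\ge b\}$, to obtain $L=\lceil2\ell^2(b')^{-\ell}\rceil q$ disjoint copies of $T$. Each copy comes with an event of probability at least $b'$ on which $F_u^I\ge b$ for all its vertices $u$.

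By Jensen's inequality, the events of $\ell$ independent random copies intersect with mean probability at least $(b')^\ell$. For $\ell$ distinct random copies, the mean is therefore at least $(b')^\ell-\ell^2/L\ge(b')^\ell/2$.

Choose $\ell$ disjoint random families of $q$ copies, and restrict the $i$th family to $T_i$. The resulting system has $\mathbb E\Lambda\ge b^{|J|}(b')^\ell/2$, a contradiction. Thus $\delta_\chi(H,p)\le1/3$.

Together with (1), this proves all upper bounds in Theorems 1 and 2.

## 6. Lower bounds

We return to the original graph $H$ and assume (2). Then $d\ge n^\beta$ with $\beta=1-1/m_2(H)>0$. Fix a small $\gamma>0$.

The underlying constructions are those of [3], which build on Hajnal's example [8] and on [12]. We add two ingredients: a small highly chromatic subgraph that exists also for $p\ll n^{-1/2}$, and a deletion step governed by $m(I)$.

### 6.1 A small highly chromatic subgraph

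**Lemma 9.** *For every graph $D$ there is $\zeta\in(0,\beta/2]$ with the following property. Suppose $n^{-\zeta}\le\xi\le\gamma$ and $\xi/p\to\infty$. Whp we can find a subgraph $X\subseteq\Gamma$ and disjoint sets $Y_u\subseteq N_\Gamma(u)\setminus V(X)$ for $u\in V(X)$, exposing only pairs that meet $V(X)$, such that:*

- *$v(X)\le\xi/p$, and $X$ has girth greater than $h$ and maximum degree at most $\log n$;*
- *$X$ has a homomorphism to $D$, and $\chi(X)=\chi(D)$;*
- *$(1-3\gamma)d\le|Y_u|\le2d$ for all $u$.*

*Proof.* Let $V(D)=[s]$, $K=6s^2$, $\zeta=\beta/(2Ks)$ and $L=\lfloor\xi/(sp)\rfloor\to\infty$. Fix disjoint sets $P_1,\dots,P_s$ of size $\lfloor\gamma n/s\rfloor$.

For $j=1,\dots,s$, let $X_j$ consist of the first $L$ vertices of $P_j$ that have exactly $K$ neighbours in each of $X_1,\dots,X_{j-1}$. Vertices qualify independently, with probability $\Omega(\xi^{Ks})=\Omega(n^{-\beta/2})$. Since $L\le n^{1-\beta}$, whp enough vertices qualify. Given the sets $X_j$, the neighbourhoods of vertices of $X_j$ in $X_i$, for $i<j$, are independent uniform $K$-subsets.

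Keep the edges between $X_i$ and $X_j$ for $ij\in E(D)$. Each degree is dominated by $sK+\mathrm{Bin}(sL,K/L)$, so whp all degrees are at most $\log n$. The expected number of cycles of length at most $h$ is $O(1)$. So whp we can destroy them by deleting $o(L)$ edges. Call the result $X$.

We finish with the usual sparse incomparability argument (see [13]). Let $i<j$ and $A\subseteq X_i$ with $|A|\ge L/s$. A vertex of $X_j$ has no $\Gamma$-neighbour in $A$ with probability at most $e^{-6s}$. The probability that, for some $i,j,A$, at least $L/(2s)$ vertices of $X_j$ have none is at most $s^24^Le^{-3L}=o(1)$. Hence whp, for each $ij\in E(D)$, any subsets of $X_i$ and $X_j$ of size at least $L/s$ are joined by an edge of $X$. Given a proper colouring of $X$, the most frequent colours in the sets $X_i$ then properly colour $D$. So $\chi(X)=\chi(D)$.

Finally, let $Y_u$ consist of the vertices outside $\bigcup P_i$ whose only neighbour in $V(X)$ is $u$. Its size is binomial with mean between $(1-\gamma)^2d$ and $d$, and Chernoff's inequality applies. $\square$

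Put $Y=\bigcup Y_u$, so that $|Y|\le2\xi n$. Let $G_0$ consist of $X$ and the stars joining each $u$ to $Y_u$. Unless stated otherwise, take $\xi=\gamma$ and let $D$ be an arbitrarily large fixed clique. All pairs outside $V(X)$ are still unexposed, so the degree bounds below hold whp by Chernoff's inequality.

**Proof of Theorem 2.** Partition $V\setminus V(X)$ into $\chi(H)-1$ almost equal parts $V_i$, with $Y\subseteq V_1$. Add to $G_0$ all $\Gamma$-edges between different parts. The resulting graph has chromatic number at least $\chi(D)$ and minimum degree at least $\big(\frac{\chi(H)-2}{\chi(H)-1}-o(1)\big)d$.

Any $h$ of its vertices span a $(\chi(H)-1)$-colourable graph: give $V_i$ colour $i$, and use colours $2$ and $3$ on the forest inside $X$. So the graph is $H$-free. $\square$

### 6.2 The lower bounds in Theorem 1

Partition $V\setminus(V(X)\cup Y)$ into sets $W$ and $W'$.

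**Construction A.** Take $|W|=\lfloor n/2\rfloor$, and add to $G_0$ all $\Gamma$-edges between $W$ and $Y\cup W'$. The minimum degree is at least $(1/2-o(1))d$.

**Construction B.** Fix a large $K$. Choose $\eta>0$ so small that the caps $\{z\in\mathbb S^K:\langle z,x\rangle>h\eta\}$, for $x\in\mathbb S^K$, have measure at least $1/2-\gamma$. Join $x,x'\in\mathbb S^K$ if $\|x+x'\|\le\eta$. By the Borsuk–Ulam theorem this graph is not $K$-colourable, so by compactness it has a finite subgraph $D$ with $\chi(D)>K$. Use this $D$ in Lemma 9, and write $u\mapsto x_u$ for the homomorphism.

Take $|W|=\lfloor2n/3\rfloor$, and give each $w\in W$ an independent uniform point $z_w\in\mathbb S^K$. Add to $G_0$ all $\Gamma$-edges between $W$ and $W'$. Also add each $\Gamma$-edge $yw$ with $y\in Y_u$, $w\in W$ and $\langle z_w,x_u\rangle>h\eta$. The minimum degree is at least $(1/3-3\gamma)d$.

Consider a copy of $H$ in either construction, and let $I$ be its set of vertices in $W$. Then $I$ is a cloud. Indeed, $W$ and $Y\cup W'$ are independent, $G_0$ has girth greater than $h$, and each vertex of $Y\cup W'$ has at most one neighbour outside $W$.

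In Construction B, $I$ is a thundercloud. An odd cycle of the copy meeting $W$ only in $w$ would contain an odd path in $X$, from $u$ to $v$ say, with $\langle z_w,x_u\rangle,\langle z_w,x_v\rangle>h\eta$. But an odd path of length at most $h$ forces $\|x_u+x_v\|\le h\eta$, a contradiction.

The lower bounds in Theorem 1 now follow from the next lemma. We apply it to all clouds in Construction A, or to all thunderclouds in Construction B.

**Lemma 10.** *Let $I$ be a cloud, and suppose $p\le n^{-1/m(I)-\varepsilon}$. Whp we can destroy all copies of $H$ whose part in $W$ is $I$ by deleting $o(d)$ edges at each vertex and no edges of $X$.*

*Proof.* Call two vertices *close* if they are at distance at most $h$ in $G_0$. Each vertex is close to at most $dn^{o(1)}$ others.

For $S\subseteq I\cup J$, an *$S$-configuration* is an injection that sends $S\cap I$ into $W$, sends $S\cap J$ into $Y\cup W'$, and sends vertices in the same component of $H-I$ to close vertices. It is *present* if it maps all edges of $H[S]$ into $\Gamma$. Put
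$$\Phi(S)=n^{|S|}p^{e(S)+r(S)}.$$
Given the images of $S'\subseteq S$, there are at most $n^{|S|-|S'|+o(1)}p^{r(S)-r(S')}$ extensions to an $S$-configuration. Each requires $e(S)-e(S')$ further edges.

We use the moment method as in [10]. Fix $x\in S$ and $v\in V$, and let $N_{x,v}$ count the present $S$-configurations sending $x$ to $v$. To bound its $t$th moment, choose $t$ configurations in order. For each, let $S'$ be the set of vertices sent to $v$ or to previously used vertices. There are $O_t(1)$ choices for $S'$ and its images, and edges not inside $S'$ go to new pairs. Hence, for fixed $t$,
$$\mathbb EN_{x,v}^t\le\Big(n^{o(1)}\max_{x\in S'\subseteq S}\Phi(S)/\Phi(S')\Big)^t.\tag{9}$$
If the bracket is at most $dn^{-\lambda}$ for a fixed $\lambda>0$, then Markov's inequality with large $t$ shows that whp $N_{x,v}\le dn^{-\lambda/2}$ for all $v$.

A set attaining $m(I)$ spans an edge, because $m(I)>1$. Its value of $\Phi$ is $nd\,(np^{m(I)})^{|S|-2}\le n^{1-\varepsilon}d$. Now choose $S$ to minimise $\Phi$ among all sets spanning an edge, so that $\Phi(S)\le n^{1-\varepsilon}d$.

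If $S'$ spans an edge, the ratio in (9) is at most $1$. Otherwise $\Phi(S')\ge n$, and the ratio is at most $dn^{-\varepsilon}$. Since $d\ge n^\beta$, whp every vertex lies in $o(d)$ present $S$-configurations. Every copy of $H$ in question contains one of them. Delete all their edges. $\square$

This completes the proof of Theorem 1.

### 6.3 Proof of Theorem 3

Let $I$ be a cloud of $C_{2k+1}$. Each component of $C_{2k+1}-I$ is a single vertex or a path with at least three vertices. Suppose that there are $b$ paths of the latter kind, with $t\ge b$ interior vertices in total. Then $2|I|+b+t=2k+1$. By parity $t\ge2$, and $t=2$ forces $b=1$ and $|I|=k-1$. A cloud with $t=2$ exists, and it is a thundercloud since $k\ge3$.

Replace each of these $b$ paths by an edge. This gives a cycle on $I\cup J$ in which each set $S$ spans exactly $e(S)+r(S)$ edges. Hence $m(I)=(2k-t)/(2k-1-t)$, and
$$\alpha_t=\alpha_c=\frac{2k-3}{2k-2}.$$
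The first case of Theorem 3 now follows from Theorem 1.

For the second case, assume $d^{2k-2}\le n^{1+o(1)}$. Use Construction A with $\xi=n^{-\zeta}$, which is allowed since $\zeta\le1/2$ and $p\le n^{-3/4+o(1)}$. Lemma 10 deals with all clouds having $t>2$.

For $t=2$, the set $S=I\cup J$ induces a path $v_0v_1\dots v_{2k-2}$. Every $S$-configuration sends its ends to distinct close vertices, which must lie in $Y$. Also $\Phi(S)=d^{2k-1}\le dn^{1+o(1)}$. From each present $S$-configuration we delete only the image of $v_1v_2$.

Neither $v_1$ nor $v_2$ is an end of the path. Consider the terms in (9) for $x\in\{v_1,v_2\}$.

- If $S'=S$, the ratio is $1$.
- If $S'\ne S$ contains an end, then $|S'|\ge2$ and $\Phi(S')\ge nd$. The ratio is at most $n^{o(1)}$.
- If $S'$ contains neither end, then $\Phi(S')\ge n$. The first end has at most $|Y|\le2\xi n$ possible images rather than $n$, so this term improves to $\xi dn^{o(1)}$.

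All terms are at most $dn^{-\zeta/2}$, so whp each vertex loses $o(d)$ edges. The remaining graph is $C_{2k+1}$-free, contains $X$, and has minimum degree at least $(1/2-o(1))d$. Together with (1), this proves the theorem. $\square$
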